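\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\GL}{\mathbf{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cre}{cr}
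\renewcommand{\phi}{\varphi}
\let\ol\overline
\let\defn\emph

\title{Weakly homogeneous tensor spaces over general fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harman and Snowden proved that, over an algebraically closed field of characteristic~0, the polynomial identities of any tensor space are those of exactly one countable weakly homogeneous space. They asked what happens over other fields. We show that their theorem holds over $k$ if and only if $k$ is finite or algebraically closed, with no restriction on the characteristic. Existence holds much more widely: it suffices that $k$ have characteristic~0, or that $[k:k^p]$ be at most countable. Over $p$-adic fields and totally imaginary number fields, we classify the weakly homogeneous spaces with given identities by the Galois cohomology of a linear algebraic group.
\end{abstract}

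\maketitle
\tableofcontents

\section{Introduction}

\subsection{Tensor spaces}

Let $k$ be a field and let $P$ be a polynomial functor over $k$, such as a finite sum of tensor, symmetric, exterior, or divided powers. A \defn{$P$-space} is a vector space $V$ together with a linear map $P(V) \to k$. We call it \defn{finite} or \defn{countable} if its dimension is finite or $\aleph_0$. Two $P$-spaces are \defn{Zariski equivalent} if the same polynomial identities hold in both, and \defn{isogenous} if there are embeddings in both directions. A $P$-space is \defn{weakly homogeneous} if isomorphisms between its generic finite subspaces extend to automorphisms. Precise definitions are in \S \ref{s:ten}. Three lines of earlier work bear on this paper.

\textit{(a) Homogeneity.} Harman and Snowden \cite{HS1} constructed universal homogeneous tensor spaces in characteristic~0 or large characteristic. For $k$ algebraically closed of characteristic~0, they went on to prove that every Zariski class has exactly one countable weakly homogeneous member, up to isomorphism \cite[Theorem~1.1]{HS2}. They asked whether this extends to non-closed fields or to positive characteristic \cite[\S 1.6]{HS2}.

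\textit{(b) Universality.} Their proof depends on a theorem of Kazhdan--Ziegler \cite{KZ} and Bik--Danelon--Draisma--Eggermont \cite{BDDE}: a countable space with no identities contains every finite space. For general $P$, this is proved in \cite{BDDE} over algebraically closed fields of characteristic~0. A version over Brauer fields was announced by Bik, Draisma, and Snowden \cite[\S 1.3]{BDS1}.

\textit{(c) Geometry.} Their proof also depends on the structure theory of $\GL$-varieties \cite{BDES}, which grew out of Draisma's noetherianity theorem \cite{Dra}. In positive characteristic, much of this theory holds up to Frobenius \cite{BDS2}. For the rational points over a finite field, Blatter, Draisma, and Rupniewski \cite{BDR} proved noetherianity and a weak shift theorem.

\subsection{Results}

Our main theorem determines the fields over which the Harman--Snowden theorem is true.

\begin{theorem} \label{thm:A}
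The following conditions on a field $k$ are equivalent:
\begin{enumerate}
\item For every $P$, every Zariski class of $P$-spaces has exactly one countable weakly homogeneous member, up to isomorphism.
\item The field $k$ is finite or algebraically closed.
\end{enumerate}
\end{theorem}

For most of the remaining fields, only uniqueness fails. We say that $k$ has \defn{countable imperfection} if it has characteristic~0, or has characteristic $p$ and $[k:k^p] \le \aleph_0$. We define \defn{finite imperfection} similarly. Perfect fields, countable fields, and local fields all have countable imperfection.

\begin{theorem} \label{thm:B}
The following conditions on a field $k$ are equivalent:
\begin{enumerate}
\item For every $P$, every countable $P$-space embeds into a Zariski equivalent countable weakly homogeneous space.
\item The field $k$ has countable imperfection.
\end{enumerate}
Suppose they hold. Then, among the countable spaces in a Zariski class, each isogeny class lies below exactly one maximal isogeny class, and each maximal isogeny class contains exactly one weakly homogeneous space, up to isomorphism.
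\end{theorem}

We call the weakly homogeneous spaces in the maximal isogeny classes \defn{saturated}. In characteristic~0 we can classify them. Following \cite{BDS1}, call $k$ a \defn{Brauer field} if, for each $d$, diagonal forms of degree $d$ in enough variables have non-trivial zeros. Examples are finite fields, algebraically closed fields, $p$-adic fields, and totally imaginary number fields \cite[\S 2]{BDS1}.

\begin{theorem} \label{thm:C}
Suppose $k$ has characteristic~$0$, and let $\cZ$ be a Zariski class. There is a linear algebraic group $\Gamma$ over $k$ such that the isomorphism classes of saturated spaces in $\cZ$ are in bijection with $H^1(k, \Gamma)$. If $k$ is a Brauer field then every countable weakly homogeneous space is saturated.
\end{theorem}

The case $k=\ol{k}$ is again the theorem of \cite{HS2}. Over a $p$-adic field, $H^1(k,\Gamma)$ is finite \cite[III.4]{Ser}, and so we obtain:

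\begin{corollary}
Over a $p$-adic field, the number of isomorphism classes of countable weakly homogeneous spaces in a Zariski class is finite and non-zero.
\end{corollary}

A subgroup of $\GL(V)$ is \defn{linear-oligomorphic} if, for each $n$, it can move every $n$-dimensional subspace into one fixed finite dimensional subspace. The next result extends \cite[Theorem~1.4]{HS2}.

\begin{theorem} \label{thm:D}
If $k$ has finite imperfection then the automorphism group of a saturated space is linear-oligomorphic.
\end{theorem}

\subsection{Ages}

The \defn{age} of $V$ is the class of finite $P$-spaces that embed into $V$. The uniqueness in Theorem~\ref{thm:A} comes from the following extension of \cite[Theorem~1.5]{HS2}.

\begin{theorem} \label{thm:E}
Suppose $k$ is finite or algebraically closed. Then countable $P$-spaces have the same age exactly when they are Zariski equivalent.
\end{theorem}

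In particular, the universality theorem quoted in (b) holds for every $P$ with $P(0)=0$, over every algebraically closed field (Corollary~\ref{cor:univ}). Over a finite field, Theorems~\ref{thm:B}, \ref{thm:D}, and~\ref{thm:E} show that every countable tensor space embeds into one with the same age whose automorphism group is oligomorphic in the ordinary sense.

\subsection{Method}

In \cite{HS2}, weakly homogeneous spaces are obtained as images of universal homogeneous ones. We instead prove directly that spaces satisfying given identities can be amalgamated over any generic subspace (Theorem~\ref{thm:key}). This is a form of the cofinal amalgamation property of Calais and Truss; see \cite{KKKP}. Over an infinite field, we show that the extensions of a generic space form an affine space. We get this from smoothness, so that no Frobenius twist intervenes. Over a finite field, we use finite differences and the inductive scheme of \cite{BDR}.

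\subsection{Questions}

We leave two cases open.
\begin{enumerate}
\item If $[k:k^p]$ is uncountable, does every Zariski class still contain some countable weakly homogeneous space? Theorem~\ref{thm:B} only rules out the stronger embedding statement.
\item Does Theorem~\ref{thm:C} have an analog in positive characteristic, perhaps using flat cohomology?
\end{enumerate}

\subsection{Outline}

Definitions are in \S \ref{s:ten}, and the amalgamation theorem is in \S \ref{s:key}. We treat ages in \S \ref{s:age}, construct saturated spaces in \S \ref{s:homo}, and study parametrizations in characteristic~0 in \S \ref{s:param}. The main theorems are assembled in \S \ref{s:main}.

\subsection{Notation}

The following symbols are used throughout:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$k$] the base field, arbitrary unless stated otherwise
\item[$U,W,E$] finite dimensional vector spaces
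\item[$\cZ$] a Zariski class of countable $P$-spaces
\item[$A$, $X$] the coordinate ring of $\cZ$ and its $k$-points (\S \ref{ss:ident})
\item[$X_x(E)$] the extensions of $x \in X(W)$ to $W \oplus E$ (\S \ref{ss:statement})
\end{description}

\section{Tensor spaces} \label{s:ten}

\subsection{Basic definitions}

A \defn{polynomial functor} is an endofunctor $P$ of the category of finite dimensional $k$-vector spaces such that the maps $\Hom(U,E) \to \Hom(P(U),P(E))$ are given by polynomials of degree bounded independently of $U$ and $E$. We extend $P$ to all vector spaces by direct limits, and call it \defn{pure} if $P(0)=0$. In characteristic~0, polynomial functors are the finite sums of Schur functors, so we recover the setting of \cite{HS2}.

Over an infinite field, we use the following standard facts \cite{FS,Gre}. A polynomial functor has finite length and is the sum of its homogeneous parts. If $P$ is simple then $P(U)$ is zero or an absolutely simple $\GL(U)$-module.

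A \defn{$P$-structure} on $V$ is an element $\omega \in P(V)^*$. It can be pulled back along any linear map, and an \defn{embedding} is an injective linear map compatible with the structures. A \defn{restriction} of $(V,\omega)$ is a point $\alpha^*\omega \in P(U)^*$, where $\alpha \colon U \to V$ is linear but not necessarily injective. A structure on a direct summand is regarded as a structure on the whole sum by pulling back along the projection.

\subsection{Identities} \label{ss:ident}

An element of $\Sym(P(U))$ defines a function on $P(U)^*$. It is an \defn{identity} of $V$ if it vanishes at all restrictions of $V$. The identities form an ideal $\fI_V(U)$, and $V$ and $V'$ are \defn{Zariski equivalent} if $\fI_V=\fI_{V'}$. This is the definition of \cite[\S 3]{HS2}. Note that identities are required to vanish as functions, also when $k$ is finite.

From now on, a Zariski class means an equivalence class of countable spaces. Fix one, $\cZ$, with ideal $\fI$, and put
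\[
A(U)=\Sym(P(U))/\fI(U), \qquad X(U)=\Hom_{k\text{-alg}}(A(U),k) \subset P(U)^*.
\]
Thus $X(U)$ is the Zariski closure of the set of restrictions of any member of $\cZ$. If $k$ is finite, it equals that set. An \defn{$X$-space} is a $P$-space all of whose restrictions lie in $X$. A countable $X$-space that contains a member of $\cZ$ belongs to $\cZ$.

\begin{proposition} \label{prop:integral}
If $k$ is infinite then $A(U)$ is geometrically integral.
\end{proposition}

\begin{proof}
Let $V \in \cZ$. For a finite subspace $W \subset V$, the ideal $\fI_W(U)$ is the kernel of a map to the polynomial ring $k[\Hom(U,W)]$, and so is prime. These primes form a downward directed family with intersection $\fI(U)$. Chains of primes in $\Sym(P(U))$ have bounded length, so $\fI(U)=\fI_W(U)$ for some $W$. Hence $A(U)$ is a subalgebra of a polynomial ring over $k$.
\end{proof}

\subsection{Weakly homogeneous spaces}

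Given $h \in \Sym(P(U))$, we call a $P$-space \defn{$h$-generic} if $h$ is not one of its identities. An $h$-generic space has a finite $h$-generic subspace, and a space containing an $h$-generic space is $h$-generic.

\begin{definition}
A $P$-space $V$ is \defn{weakly homogeneous} if it is $h$-generic for some $h$ with the following property: any two embeddings of a finite $h$-generic space into $V$ differ by an automorphism of $V$. We call $h$ a \defn{witness}.
\end{definition}

This agrees with \cite[Definition~5.8]{HS2}. Indeed, the $h$-generic loci form a basis for the $\GL$-stable open sets used there, and the non-empty ones are dense by irreducibility.

\begin{proposition} \label{prop:same-age}
Countable weakly homogeneous spaces $V$ and $V'$ with the same age are isomorphic.
\end{proposition}

\begin{proof}
The age determines the identities. So $V$ has a finite subspace $W_0$ that is generic for witnesses of both $V$ and $V'$, and $W_0$ embeds into $V'$. Let $W_0 \subset W \subset W_1$ be finite subspaces of $V$, and let $\alpha \colon W \to V'$ be an embedding. There is some embedding $W_1 \to V'$, and after composing with an automorphism of $V'$ it extends $\alpha$. The same holds with $V$ and $V'$ exchanged, so a back-and-forth argument gives an isomorphism.
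\end{proof}

\section{The key result} \label{s:key}

\subsection{Statement} \label{ss:statement}

For $x \in X(W)$, put
\[
X_x(E)=\{ y \in X(W \oplus E) : y|_W=x \}, \qquad A_x(E)=A(W \oplus E) \otimes_{A(W),x} k.
\]
Then $X_x(E)$ is the set of $k$-points of $A_x(E)$. We call $x$ an \defn{amalgamation base} if
\[
X_x(E_1 \oplus E_2) \to X_x(E_1) \times X_x(E_2)
\]
is surjective for all $E_1$ and $E_2$. The definitions of $X_x$ and of amalgamation base make sense for any contravariant functor $X$ from finite dimensional vector spaces to sets.

\begin{theorem} \label{thm:key}
There is a non-identity $h$ of $\cZ$ such that every finite $h$-generic $X$-space $(W,x)$ is an amalgamation base. If $k$ is infinite, we can also arrange that $A_x(E)$ is a polynomial ring, on generators homogeneous of positive degree in $E$, for all such $x$ and all $E$.
\end{theorem}

We prove this for infinite fields in \S \ref{ss:infinite} and for finite fields in \S \ref{ss:finite}.

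\subsection{Infinite fields} \label{ss:infinite}

Suppose $k$ is infinite. A \defn{$\GL$-algebra} is a functor $B$ from finite dimensional vector spaces to commutative $k$-algebras that is a union of polynomial subfunctors. It is a \defn{$\GL$-domain} if each $B(E)$ is a domain. A \defn{$B$-module} is a functor $M$ with a natural $B(E)$-module structure on each $M(E)$. It is \defn{generated by} a polynomial functor $Q$ if it is a quotient of $B \otimes Q$.

The next lemma is a characteristic-free form of Snowden's shift theorem for modules \cite{Sno}. Its proof is the linear case of the argument in \cite{Dra}.

\begin{lemma} \label{lem:free}
Let $B$ be a $\GL$-domain and let $M$ be a $B$-module generated by a polynomial functor $Q$. There exist $U$ and $0 \ne h \in B(U)$ such that $M(U \oplus E)[1/h]$ is free over $B(U \oplus E)[1/h]$ for all $E$.
\end{lemma}

\begin{proof}
We induct on the degree $d$ of $Q$, for all $B$ at once. If $(U,h)$ works for a module then so does $(U \oplus U',hh')$, for any non-zero $h' \in B(U \oplus U')$. The conclusion is therefore stable under extensions of modules, and we may assume $Q$ is simple of degree $d$.

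If $B \otimes Q \to M$ is injective, we are done. Otherwise, there is a relation $\sum_i b_i q_i=0$ in some $M(U)$, where the $q_i \in Q(U)$ are linearly independent and $b_1 \ne 0$. Put
\[
B'(E)=B(U \oplus E)[1/b_1], \qquad M'(E)=M(U \oplus E)[1/b_1].
\]
Write $Q(U \oplus E)=Q(E) \oplus Q'(E)$, where $Q'$ is the part of degree $<d$ in $E$. Let $\ol{M}$ be the quotient of $M'$ by the submodule generated by $Q'$. We claim $\ol{M}=0$.

Let $\alpha \colon U \to E$ be linear, and for $t \in k$ let $\gamma_t=(1,t\alpha) \colon U \to U \oplus E$. Pushing the relation forward gives
\[
t^d \sum_i (\gamma_t)_*(b_i) \cdot \alpha_*(q_i)=0 \quad \text{in } \ol{M}(E).
\]
Here $(\gamma_t)_*(b_i)$ is a polynomial in $t$ with constant term $b_i$. Taking the coefficient of $t^d$, we find $\sum_i b_i \alpha_*(q_i)=0$. This also holds with $\alpha g$ in place of $\alpha$, for any $g \in \GL(U)$. Since $Q(U)$ is absolutely simple, some linear combination of such $g$ fixes $q_1$ and kills the other $q_i$. Hence $b_1 \alpha_*(q_1)=0$ in $\ol{M}(E)$. As $Q$ is simple, the elements $\alpha_*(q_1)$ span $Q(E)$, and the claim follows.

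Thus $M'$ is generated by $Q'$ over the $\GL$-domain $B'$. If $d=0$ then $M'=0$. Otherwise, apply the inductive hypothesis to $M'$ and clear denominators.
\end{proof}

We apply this to K\"ahler differentials. In characteristic~0, the resulting smoothness also follows from the shift theorem of \cite{BDES}; see \cite{CDS} for a study of singular loci of $\GL$-varieties.

\begin{lemma} \label{lem:smooth}
There is a non-identity $h$ of $\cZ$ such that $A(W)$ is regular at $x$ for every finite $h$-generic $X$-space $(W,x)$.
\end{lemma}

\begin{proof}
The $A$-module $E \mapsto \Omega_{A(E)/k}$ is generated by $P$. Let $(U,h)$ be given by Lemma~\ref{lem:free}. Each algebra $A(U \oplus E)[1/h]$ is geometrically integral and has a free module of differentials. The rank of that module is then the dimension of the algebra, so the algebra is smooth over $k$.

Let $(W,x)$ be $h$-generic, and choose $\alpha \colon U \to W$ with $h(\alpha^*x) \ne 0$. The map $\pi=(\alpha,1) \colon U \oplus W \to W$ is a retraction, and $h(\pi^*x) \ne 0$. So the local ring of $A(W)$ at $x$ is a retract of the local ring of $A(U \oplus W)$ at the smooth point $\pi^*x$. Formal smoothness passes to retracts, so $x$ is a smooth point.
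\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key} for infinite $k$]
Take $h$ from Lemma~\ref{lem:smooth}, and let $(W,x)$ be $h$-generic. The ring $B=A(W \oplus E)$ is graded by degree in $E$, with $B_0=A(W)$. Let $\fn \subset B_0$ be the ideal of $x$. Then $\fm=\fn \oplus B_+$ is the ideal of the pull-back of $x$ to $W \oplus E$. This pull-back is $h$-generic, so $B_{\fm}$ is regular.

The degree~0 part of $\fm/\fm^2$ is $\fn/\fn^2$. Hence $\fn B_{\fm}$ is generated by part of a regular system of parameters, and $A_x(E)=B/\fn B$ is regular at its irrelevant ideal. This graded algebra is $k$ in degree~0. A minimal set of homogeneous generators therefore has size equal to the Krull dimension, and is algebraically independent. This proves the second assertion.

The ring $A_x(E_1 \oplus E_2)$ is bigraded, and we may choose its free generators to be bihomogeneous. Those of bidegree $(\ast,0)$ freely generate $A_x(E_1)$, and those of bidegree $(0,\ast)$ freely generate $A_x(E_2)$. So any two homomorphisms $A_x(E_i) \to k$ have a common extension, and $x$ is an amalgamation base.
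\end{proof}

\subsection{Finite fields} \label{ss:finite}

Suppose $k$ is finite of characteristic $p$. We recall some material from \cite[\S\S 8--9]{EM}. For a map $g$ between abelian groups, put $\Delta_a g(y)=g(y+a)-g(y)$. We say $g$ has \defn{degree $\le d$} if all its $(d+1)$-fold differences vanish; for $d<0$ this means $g=0$. A functor $N$, of either variance, from finite dimensional $k$-spaces to $\bF_p$-spaces has \defn{degree $\le d$} if its maps on $\Hom$ groups do.

Let $\epsilon_j$ be the projection of $k^n$ that kills the $j$th coordinate. The \defn{cross effect} $\cre_n N \subset N(k^n)$ is the common kernel of the $\epsilon_j$; it is exact in $N$. These commuting idempotents decompose $N(k^n)$ as a direct sum over the subsets $S \subset \{1,\ldots,n\}$, the summand for $S$ being a copy of $\cre_{|S|} N$ coming from $N(k^S)$. The functor $N$ has degree $\le d$ if and only if $\cre_n N=0$ for all $n>d$. In that case a non-zero subquotient of $N$ is non-zero on $k^d$, so $N$ has finite length if its values are finite.

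For the rest of \S \ref{ss:finite}, $N$ is a contravariant functor of finite degree with finite values. An example is $U \mapsto P(U)^*$. A \defn{subset} of $N$ is a subfunctor of the underlying functor to sets. The next lemma is a version of the embedding theorem of \cite{BDR}. The idea of spreading out an equation of minimal degree comes from there; we give a proof using differences.

\begin{lemma} \label{lem:embed}
Let $X$ be a subset of $N$, and let $L \subset N$ be a simple subfunctor with $L(0)=0$. Suppose $X+L \ne X$. Then there exist $U$ and $x_0 \in X(U)$ such that $X_{x_0}(E) \to N(U \oplus E)/L(E)$ is injective for all $E$.
\end{lemma}

\begin{proof}
Let $m \ge 1$ be the degree of $L$, put $Y=X+L$, and let $\cO(W)$ be the space of functions $Y(W) \to \bF_p$. This is covariant in $W$. For $f \in \cO(W)$, let $\deg f$ be the supremum of the degrees of the maps
\[
\Hom(W,E) \to \bF_p, \qquad \alpha \mapsto f(\alpha^*y),
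\]
over all $E$ and $y \in Y(E)$. This is finite, since $f$ is a polynomial in linear functionals on $N(W)$. It equals the degree of the subfunctor of $\cO$ generated by $f$.

\textit{Step 1: we have $\deg \Delta_r f \le \deg f-m$ for all $f \in \cO(W)$ and $r \in L(W)$.} Fix $0 \ne r_0 \in \cre_m L$. By simplicity, the elements $\pi^*r_0$, for $\pi \colon W \to k^m$, generate the group $L(W)$. Since $\Delta_{r+r'}=\Delta_r+\Delta_{r'}+\Delta_r\Delta_{r'}$, we may assume $r=\pi^*r_0$. Given $y \in Y(E)$, we have $y+r_0 \in Y(E \oplus k^m)$. So
\[
G(\alpha,\beta)=f(\alpha^*y+\beta^*r_0)
\]
has degree $\le \deg f$ on $\Hom(W,E) \times \Hom(W,k^m)$. Write $\pi=\pi_1+\cdots+\pi_m$, with $\pi_j$ taking values in the $j$th coordinate line. If $\beta$ is a proper subsum then $\beta^*r_0=0$. Hence
\[
(\Delta_{\pi_1} \cdots \Delta_{\pi_m} G)(\alpha,0)=f(\alpha^*y+r)-f(\alpha^*y),
\]
and the left side has degree $\le \deg f-m$ in $\alpha$.

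\textit{Step 2: choice of an equation.} Among the non-zero elements of $\cO$ that vanish on $X$, choose $f$ of least degree $D$. The functor it generates has non-zero $D$th cross effect, so we may assume $f \in \cre_D \cO$. This means that $f(y)=0$ whenever $y \in Y(k^D)$ is fixed by some $\epsilon_j$.

Since $f$ vanishes on $X$ but not on $X+L$, it is not invariant under $L(k^D)$. This group is the sum of the $L(k^S)$ with $|S| \le m$. So there is such an $S$ with $\Delta_r f \ne 0$ for some $r \in L(k^S)$. Step~1 gives $D \ge m$, and we enlarge $S$ so that $|S|=m$. Write $k^D=U \oplus k^S$, where $U$ is spanned by the remaining $D-m$ basis vectors.

\textit{Step 3: for $r \in L(k^S)$, the value $\Delta_r f(y)$ depends only on $y|_U$.} Fix $y \in Y(k^D)$, and put $H(v)=\Delta_r f(v^*y)$ for $v=(v_1,\ldots,v_D) \in \Hom(k^D,k^D)$. If $v_j=0$ for some $j \notin S$ then $\epsilon_j$ fixes both $v^*y$ and $r$, so $H(v)=0$. It follows that $H(v)$ is equal to the $(D-m)$-fold difference of $H$ with increments $v_j$, for $j \notin S$, taken at the base point $(v_j)_{j \in S}$. By Step~1, $H$ has degree $\le D-m$, so this difference does not depend on the base point. Thus $H$ takes the same value at the identity map and at the projection onto $U$, as required.

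\textit{Step 4: conclusion.} Write $\Delta_r f(y)=h_r(y|_U)$, with $h_r \in \cO(U)$. Adding an element of $L(k^S)$ to $y$ does not change $y|_U$, so $h_r$ is additive in $r$. Some $h_r$ is non-zero, and it has degree $<D$. By minimality of $D$, there is $x_0 \in X(U)$ such that the homomorphism
\[
\chi \colon L(k^S) \to \bF_p, \qquad \chi(r)=h_r(x_0),
\]
is non-zero. Suppose that $x$ and $x+\ell$ both lie in $X_{x_0}(E)$, with $\ell \in L(E)$. For any $\beta \colon k^S \to E$, the function $f$ vanishes at the pull-backs of both points along $1 \oplus \beta$. So $\chi(\beta^*\ell)=0$. If $\ell \ne 0$ then the $\beta^*\ell$ generate $L(k^S)$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:cofinal}
Let $X$ be a non-empty subset of $N$. There exist $U$ and $x_0 \in X(U)$ such that, for all $W$, every element of $X_{x_0}(W)$ is an amalgamation base for $X$.
\end{lemma}

\begin{proof}
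Suppose $N$ has degree $\le d$, and let $N^{(d)}$ be the subfunctor generated by $\cre_d N$. We induct on $d$, and then on the length of $N^{(d)}$. If $d=0$ then $N$ is constant and the result is clear. Let $d>0$. If $N^{(d)}=0$ then $N$ has degree $\le d-1$. Otherwise, choose a simple subfunctor $L \subset N^{(d)}$. We have $L(0)=0$ and $(N/L)^{(d)}=N^{(d)}/L$.

First suppose $X+L=X$. Apply the inductive hypothesis to the image of $X$ in $N/L$, and lift the resulting point to $x_0 \in X(U)$. Let $x \in X_{x_0}(W)$, put $W'=U \oplus W$, and let $x_i \in X_x(E_i)$ for $i=1,2$. Amalgamating modulo $L$, we get $z \in X(W' \oplus E_1 \oplus E_2)$ such that $\ell_i=x_i-z|_{W' \oplus E_i}$ lies in $L(W' \oplus E_i)$. Both $\ell_i$ restrict to the same $\ell_0 \in L(W')$. Then $z+\ell_1+\ell_2-\ell_0$ belongs to $X$ and restricts to $x_1$ and $x_2$.

Now suppose $X+L \ne X$. By Lemma~\ref{lem:embed}, some $X_{x_0}$ is isomorphic to a subset of the functor $N'(E)=N(U \oplus E)/L(E)$. We have $N'=(N/L) \oplus N_1$, where $N_1(E)$ is the kernel of $N(U \oplus E) \to N(E)$. The space $\cre_n N_1$ is a sum of copies of $\cre_j N$ with $j>n$, so $N_1$ has degree $<d$. The inductive hypothesis thus applies to $N'$. It gives a point of some $X_{x_0}(U')$ that works for $X_{x_0}$. Viewed in $X(U \oplus U')$, this point works for $X$.
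\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key} for finite $k$]
Apply Lemma~\ref{lem:cofinal} to $X \subset P^*$, and let $h$ be a polynomial representing the indicator function of $x_0$. Since $x_0$ is a restriction of the members of $\cZ$, this is not an identity. If $(W,x)$ is $h$-generic then $x_0=\alpha^*x$ for some $\alpha \colon U \to W$. Given $x_i \in X_x(E_i)$, pull them back to $U \oplus W \oplus E_i$ using $\alpha$, amalgamate over $U \oplus W$, and restrict the result to $W \oplus E_1 \oplus E_2$.
\end{proof}

\subsection{Universal extensions}

We now fix $h$ as in Theorem~\ref{thm:key}, and say \defn{generic} for $h$-generic. A finite space may have uncountably many extensions, and we need to fit them into a countable space. We do so by a diagonalization in the spirit of Brauer \cite{Bra}. For a set $S$ and $t \in k^{\oplus S}$, define
\[
\delta_t \colon W \oplus E \to W \oplus E^{\oplus S}, \qquad (w,e) \mapsto (w,(t_s e)_{s \in S}).
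\]

\begin{lemma} \label{lem:diag}
Suppose $k$ is infinite. Let $(W,x)$ be a finite generic $X$-space, and let $c_1,\ldots,c_r$ be free generators of $A_x(E)$, homogeneous of degrees $d_1,\ldots,d_r$. Let $S=S_1 \sqcup \cdots \sqcup S_r$ be a set, and let $a_s \in k$ for $s \in S$. Then there is an $X$-structure $y$ on $W \oplus E^{\oplus S}$ extending $x$ such that
\[
c_i(\delta_t^*y)=\sum_{s \in S_i} a_s t_s^{d_i}+g_i(t),
\]
where $g_i$ is homogeneous of degree $d_i$ and involves only the $t_s$ with $s \in S_j$ and $d_j<d_i$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the rings $A_x(E^{\oplus S'})$ over finite $S' \subset S$. It is graded by $\mathbf{N}^{\oplus S}$, and $A_x(E^{\oplus S'})$ is the part with multidegrees supported on $S'$. By Theorem~\ref{thm:key}, multihomogeneous lifts of a basis of $C_+/C_+^2$ freely generate $C$. We take the generators supported at a single index $s$ to be the copies $c_{1,s},\ldots,c_{r,s}$ of $c_1,\ldots,c_r$. Define $y \colon C \to k$ by sending $c_{i,s}$ to $a_s$ when $s \in S_i$, and all other generators to~0.

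We have $(\delta_t)_*c_i=\sum_{|m|=d_i} t^m c_{i,m}$, where $c_{i,m}$ has multidegree $m$. The term supported at a single index $s$ is $t_s^{d_i}c_{i,s}$, and these terms give the displayed sum. Suppose $m$ is supported on at least two indices and $y(c_{i,m}) \ne 0$. If $s \in S_j$ is in the support of $m$ then $m_s$ is a multiple of $d_j$, by the definition of $y$. Hence $d_j \le m_s<d_i$.
\end{proof}

A \defn{one-step extension} of $W$ is an $X$-space containing $W$ with codimension one.

\begin{proposition} \label{prop:plus}
Suppose $k$ has countable imperfection, and let $(W,x)$ be a finite generic $X$-space. There is an $X$-space $W^+ \supset W$ of at most countable dimension into which every one-step extension of $W$ embeds over $W$. If $k$ has finite imperfection then $W^+$ can be taken finite.
\end{proposition}

\begin{proof}
If $k$ is finite then $X_x(k)$ is finite, and we amalgamate its elements. Suppose $k$ is infinite.

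We first find, for each $d \ge 1$, a diagonal form of degree $d$ that takes every value in $k$. Write $d=qm$, where $m$ is invertible in $k$ and $q$ is a power of the characteristic ($q=1$ in characteristic~0). Choose distinct $\lambda_0,\ldots,\lambda_m \in k$. By Vandermonde, there are $u_j \in k$ with $\sum_j u_j(t+\lambda_j)^m=mt$ identically in $t$. If $(b_l)$ is a basis of $k$ over $k^q$ then
\[
\sum_{l,j} b_l u_j^q\, t_{l,j}^d=\sum_l b_l \Big( \sum_j u_j t_{l,j}^m \Big)^q
\]
takes every value on finitely supported arguments. It has at most countably many variables, and finitely many if $k$ has finite imperfection.

Apply Lemma~\ref{lem:diag} with $E=k$, using such a form of degree $d_i$ on $S_i$. The $c_i$ identify $X_x(k)$ with $k^r$. Solving for the blocks of variables in order of increasing degree, we see that every point of $X_x(k)$ has the form $\delta_t^*y$. Let $W^+=W \oplus k^{\oplus S} \oplus k$, with the structure pulled back from $y$. The map $(w,e) \mapsto (\delta_t(w,e),e)$ is an embedding of $\delta_t^*y$ into $W^+$.
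\end{proof}

\section{The age of a tensor space} \label{s:age}

Brauer's theorem \cite{Bra} says that, over a Brauer field, a system of forms of given positive degrees has a non-trivial zero once the number of variables is large enough.

\begin{lemma} \label{lem:inj}
Suppose $k$ is a Brauer field and $(V,\omega)$ is countable. If $x \in P(U)^*$ is a restriction of $V$ then $(U,x)$ embeds into $V$.
\end{lemma}

\begin{proof}
Write $x=\alpha^*\omega$ and $W=\alpha(U)$. Then $(U,x)$ is isomorphic to $W \oplus k^n$, with the structure pulled back from $W$. By induction, it suffices to embed $W \oplus k$ into $V$. So we need $v \notin W$ such that the pull-back of $\omega$ along $(w,t) \mapsto w+tv$ is the same as it is for $v=0$. This is a system of $\dim P(W \oplus k)$ polynomial equations in $v$, of bounded degree and without constant terms. Apply Brauer's theorem to their homogeneous components, on a large subspace meeting $W$ trivially.
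\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The age determines the identities. Conversely, let $V,V' \in \cZ$, and let $x \in X(E)$ be a restriction of $V'$. By Lemma~\ref{lem:inj} and symmetry, it suffices to show that $x$ is a restriction of $V$. If $k$ is finite, this holds for every point of $X(E)$. Suppose $k$ is algebraically closed, and fix a finite generic $X$-space $(U,b_0)$. We construct three non-empty open sets.

First, consider the set of $b \in X(U)$ such that some $y \in X_b(E)$ has $y|_E=x$. It is constructible by Chevalley's theorem. It contains every restriction of $V'$ to $U$, since a map $U \to V'$ and a map $E \to V'$ combine to a map $U \oplus E \to V'$. It is therefore dense, and contains a non-empty open set $O_1$.

Second, lift free homogeneous generators of $A_{b_0}(E)$ to elements $c_1,\ldots,c_r \in A(U \oplus E)$ that are homogeneous in $E$. Let $J \subset A(U \oplus E)$ be the part of positive degree in $E$. Nakayama's lemma, applied to the finite $A(U)$-module $J/J^2$, shows that the $c_i$ generate $A_b(E)$ for all $b$ in an open neighborhood $O_2$ of $b_0$. For such $b$, the map $c=(c_1,\ldots,c_r) \colon X_b(E) \to k^r$ is injective.

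Third, for $z \in X(U \oplus E^r)$, define $F_z \colon k^r \to k^r$ by $F_z(t)=c(\delta_t^*z)$. Its components are forms of positive degree in $t$, with coefficients regular in $z$. So the set $O_3$ of $z$ with $F_z^{-1}(0)=\{0\}$ is open. It is non-empty: apply Lemma~\ref{lem:diag} with $S_i=\{i\}$ and $a_i=1$, and solve $F_z(t)=0$ in order of increasing degree. For $z \in O_3$, the map $F_z$ is finite, and hence surjective.

The variety $X(U \oplus E^r)$ is irreducible, it surjects onto $X(U)$, and the restrictions of $V$ are dense in it. So there is a restriction $z \in O_3$ of $V$ with $b=z|_U \in O_1 \cap O_2$. Choose $y \in X_b(E)$ with $y|_E=x$, and $t$ with $F_z(t)=c(y)$. Then $y=\delta_t^*z$, and so $x$ is a restriction of $V$.
\end{proof}

\begin{corollary} \label{cor:univ}
Suppose $k$ is algebraically closed and $P$ is pure. If a countable $P$-space $V$ has no non-zero identities then every finite $P$-space $W$ embeds into $V$.
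\end{corollary}

\begin{proof}
Give $V \oplus W$ the sum of the two structures. It contains $V$ and $W$, so it has no non-zero identities, and thus has the same age as $V$.
\end{proof}

\section{Homogeneous structures} \label{s:homo}

In this section, $k$ has countable imperfection. With \S \ref{s:key} in hand, the arguments follow the usual pattern of Fra\"iss\'e theory.

\begin{definition}
A space $M \in \cZ$ is \defn{saturated} if, for every finite generic subspace $W \subset M$, every finite $X$-space containing $W$ embeds into $M$ over $W$.
\end{definition}

\begin{proposition} \label{prop:sat}
We have the following:
\begin{enumerate}
\item An isomorphism between finite generic subspaces of saturated spaces $M$ and $M'$ extends to an isomorphism $M \to M'$. In particular, saturated spaces are weakly homogeneous.
\item Every $V \in \cZ$ embeds into a saturated space, which is unique up to isomorphism.
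\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows by back-and-forth. It implies the uniqueness in (b), since $V$ has a finite generic subspace $M_0$.

For existence, we build a chain $M_0 \subset M_1 \subset \cdots$ of finite $X$-spaces. Once $M_i$ is defined, write the space $M_i^+$ of Proposition~\ref{prop:plus} as an increasing union of finite subspaces $M_{i,j} \supset M_i$. To obtain $M_{n+1}$, amalgamate $M_n$ successively with $M_{i,j}$ over $M_i$, for all $i,j \le n$. Let $M$ be the union of the chain. Every one-step extension of $M_i$ embeds into $M$ over $M_i$. Such extensions always exist, so $M$ is countable.

Let $W \subset M$ be finite and generic, and let $W'$ be a one-step extension of $W$. Choose $i$ with $W \subset M_i$. Amalgamating $W'$ and $M_i$ over $W$ gives a one-step extension of $M_i$, so $W'$ embeds into $M$ over $W$. By induction on dimension, the same is true of every finite $X$-space containing $W$. Writing $V$ as an increasing union of finite subspaces containing $M_0$, we obtain an embedding $V \to M$. Hence $M \in \cZ$, and $M$ is saturated.
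\end{proof}

The next corollary shows that saturation does not depend on $h$, and agrees with the notion in the introduction.

\begin{corollary} \label{cor:max}
The saturated spaces are exactly the weakly homogeneous members of $\cZ$ whose isogeny class is maximal in $\cZ$. Each maximal isogeny class contains exactly one up to isomorphism, and each isogeny class in $\cZ$ lies below exactly one maximal class.
\end{corollary}

\begin{proof}
Suppose $M$ is saturated and embeds into $V \in \cZ$. Embed $V$ into a saturated space $M'$. Then $M' \cong M$ by Proposition~\ref{prop:sat}(b), so $V$ is isogenous to $M$. Thus the class of $M$ is maximal. Conversely, a maximal class contains a saturated space by Proposition~\ref{prop:sat}(b). Isogenous spaces have the same age, so this is its only weakly homogeneous member (Proposition~\ref{prop:same-age}). The last assertion now restates Proposition~\ref{prop:sat}(b).
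\end{proof}

\section{Parametrizations} \label{s:param}

In this section, $k$ has characteristic~0. Polynomial functors are then semi-simple, and their isomorphism type can be detected over $\ol{k}$. The constructions below are variants of the typical morphisms and systems of variables of \cite{BDES}.

\subsection{The algebra of forms}

Let $V$ have countable dimension. Let $F_V(U)$ be the ring of functions on $\Hom(U,V)$ whose restrictions to finite dimensional subspaces are polynomials of bounded degree. Its degree $d$ part is $(U^{\otimes d} \otimes (V^{\otimes d})^*)_{S_d}$, so $F_V$ is a $\GL$-algebra. A $Q$-structure on $V$ is the same as a homomorphism $\Sym(Q) \to F_V$, and the kernel is the ideal of identities. In particular, members of $\cZ$ correspond to injections $A \to F_V$.

Erman, Sam, and Snowden \cite[Theorem~1.1]{ESS} proved that, over a perfect field, the graded inverse limit of the rings $k[x_1,\ldots,x_n]$ is a polynomial ring. This applies to each $F_V(U)$. So $F=F_V$ is freely generated by any subfunctor complementary to $F_+^2$ in $F_+$.

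\begin{lemma} \label{lem:retract}
Let $Q$ be pure. An injective homomorphism $\Sym(Q) \to F_V$ exists, and every such homomorphism has a left inverse.
\end{lemma}

\begin{proof}
For each $n$, choose a countable Zariski dense subset of $Q(k^n)^*$. The direct sum of all these finite $Q$-spaces has no non-zero identities, which proves existence.

Given an injection, it suffices to show that $Q \to F_+/F_+^2$ is injective. Indeed, we can then extend $Q$ to a complement of $F_+^2$ and send the additional generators to~0. Suppose a simple $L \subset Q$ of degree $d$ maps into $F_+^2$. Then it lies in the subalgebra generated by a polynomial functor $Q' \subset F$ of degree $<d$. Comparing transcendence degrees gives $\dim L(k^n) \le \dim Q'(k^n)$. This fails for large $n$, since the left side is a polynomial in $n$ of degree $d$.
\end{proof}

\subsection{Minimal parametrizations}

A \defn{parametrization} is an injective homomorphism $\phi \colon A \to \Sym(Q)$, with $Q$ pure. It is \defn{minimal} if every endomorphism $\theta$ of $\Sym(Q)$ with $\theta\phi=\phi$ is invertible. Parametrizations $\phi$ and $\phi'$ are \defn{isomorphic} if $\phi=\theta\phi'$ for an isomorphism $\theta$.

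\begin{lemma} \label{lem:minimal}
Let $\phi \colon A \to \Sym(Q)$ be a parametrization.
\begin{enumerate}
\item If $\phi$ is not minimal then $\Sym(Q)=\Sym(Q') \otimes \Sym(Q'')$, with $\phi(A) \subset \Sym(Q')$ and $Q'' \ne 0$.
\item If $\phi$ is minimal then it remains so over $\ol{k}$.
\item Any two minimal parametrizations are isomorphic over $\ol{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $R=\Sym(Q)$, and let $\theta$ be non-invertible with $\theta\phi=\phi$. Fitting's lemma, applied in each degree, gives $R=C \oplus J$, where $\theta$ is bijective on $C$ and locally nilpotent on $J$. Here $C$ is a subalgebra containing $\phi(A)$, and $J$ is a non-zero ideal. The functor $R_+/R_+^2$ is the direct sum of the images of $C_+$ and $J$. Lift these images to $Q' \subset C_+$ and $Q'' \subset J$. Then $Q' \oplus Q''$ freely generates $R$. Since $Q'$ generates $R/J \cong C$, we have $C=\Sym(Q')$, and so $Q'' \ne 0$.

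(b) The automorphisms of $R$ form a linear algebraic group $G$ over $k$. Let $\Gamma$ be the stabilizer of $\phi$, and let $T \subset \Gamma$ be a maximal torus defined over $k$. Suppose $\phi$ is not minimal over $\ol{k}$. Scaling $Q''$ in (a) gives a non-trivial cocharacter of $\Gamma_{\ol{k}}$ whose weights on $R_{\ol{k}}$ are non-negative. Conjugate it into $T_{\ol{k}}$, and take the sum of its Galois conjugates. This sum is defined over $k$, is non-trivial, and has non-negative weights. Projection onto its weight~0 subalgebra is a non-invertible endomorphism of $R$ fixing $\phi$, a contradiction.

(c) By (b), we may assume $k=\ol{k}$. We use the following fact: a $k$-point with dense orbit lifts to a $k$-point along any dominant morphism of irreducible $\GL$-varieties. This follows from \cite[Proposition~3.4, Theorem~7.13, Proposition~7.15]{BDES}, as in the proof of \cite[Theorem~4.2]{HS2}.

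Let $\phi$ and $\phi'$ be minimal. Choose an injection $\eta \colon \Sym(Q) \to F_V$, with left inverse $\rho$. The injection $\eta\phi$ is a point with dense orbit, so $\eta\phi=\eta'\phi'$ for some $\eta'$. Thus $\phi=\theta\phi'$, with $\theta=\rho\eta'$. By symmetry, $\phi'=\theta'\phi$ for some $\theta'$. Minimality makes $\theta\theta'$ and $\theta'\theta$ invertible, so $\theta$ is an isomorphism.
\end{proof}

We say that a minimal parametrization $\phi$ \defn{presents} $V \in \cZ$ if the structure map $A \to F_V$ equals $\eta\phi$ for some injective $\eta$.

\begin{proposition} \label{prop:present}
Every member of $\cZ$ is presented by a minimal parametrization, and every minimal parametrization presents a member of $\cZ$. Suppose $\phi$ and $\phi'$ present $V$ and $V'$. Then $V$ and $V'$ embed into the same saturated space if and only if $\phi \cong \phi'$.
\end{proposition}

\begin{proof}
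Since $P$ has finite length, the image of $A \to F_V$ lies in a subalgebra freely generated by a pure polynomial functor $Q$. If $Q$ has least possible length then $A \to \Sym(Q)$ is minimal, by Lemma~\ref{lem:minimal}(a). The second assertion follows from Lemma~\ref{lem:retract}.

Suppose $\phi=\phi'$, and let $\eta$ and $\eta'$ be the $Q$-structures on $V$ and $V'$. Their sum is a $Q$-structure on $V \oplus V'$. Composing with $\phi$ makes $V \oplus V'$ an $X$-space containing $V$ and $V'$. It belongs to $\cZ$, and so embeds into a saturated space.

For the converse, it suffices to treat the case $V \subset V'$. The structure map $\eta\phi$ of $V$ then factors through $\phi'$. Applying a left inverse of $\eta$ gives $\phi=\theta\phi'$ for some $\theta$. By Lemma~\ref{lem:minimal}(b,c), $\theta$ is invertible over $\ol{k}$, and hence over $k$.
\end{proof}

\subsection{Brauer fields}

The \defn{strength} of a form is the least number of products of lower degree forms whose sum it is; a non-zero linear form has infinite strength. The strength of a tuple of forms is the least strength of a non-trivial linear combination of members of equal degree. We use \cite[Theorem~1.4]{BDS1}: over an infinite Brauer field $k$, if a tuple has large enough strength in terms of $k$ and its degrees, then the $k$-points of its zero locus are Zariski dense. The following consequence is the kind of universality announced in \cite[\S 1.3]{BDS1}; we include a deduction.

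\begin{lemma} \label{lem:brauer}
Suppose $k$ is a Brauer field of characteristic~$0$ and $Q$ is pure. If a $Q$-space $V$ has no non-zero identities then every $w \in Q(E)^*$ is a restriction of $V$.
\end{lemma}

\begin{proof}
Let $c_1,\ldots,c_r$ be a homogeneous basis of $Q(E)$, with degrees $d_i$ and dual basis $w_i$. Put $S=\{1,\ldots,r\} \times \{1,\ldots,n\}$. For $z \in Q(E^{\oplus S})^*$, put $f_i(t)=c_i(\delta_t^*z)$. Consider the following conditions on $z$, both read over $\ol{k}$:
\begin{enumerate}[(i)]
\item The $f_i$ have no non-trivial common zero with $t_{i,j}=0$ for all $j>1$.
\item For each non-trivial linear combination of $f_i$ of equal degree, the common zeros of its partial derivatives have codimension $\ge n$.
\end{enumerate}
Both are open, by semi-continuity of dimension and properness of projective space. They hold when $z$ is the direct sum with $w_i$ on the summand $(i,j)$, since then $f_i=\sum_j t_{i,j}^{d_i}$. So they hold for some restriction $z$ of $V$.

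A sum of $s$ products is singular where all $2s$ factors vanish. Thus (ii) shows that $(f_i)$ has strength $\ge n/2$. Setting $t_0=0$, we see that the same is true of the forms $f_i(t)-c_i(w)t_0^{d_i}$. By (i), the map $(f_i)$ is surjective over $\ol{k}$, so these forms have a common zero over $\ol{k}$ with $t_0 \ne 0$. For large $n$, they therefore have one over $k$. Scaling to $t_0=1$ gives $w=\delta_t^*z$.
\end{proof}

\section{The main theorems} \label{s:main}

We begin with the two constructions that show our hypotheses are necessary.

\begin{proposition} \label{prop:nonunique}
Suppose $k$ is infinite and not algebraically closed. Then some Zariski class contains two non-isomorphic weakly homogeneous spaces.
\end{proposition}

\begin{proof}
Let $\omega$ be a symmetric $d$-linear form on an $n$-dimensional space $E$, with zero radical. Pull it back to $\tilde{E}=E \oplus K$, where $K$ has countable dimension. We claim that $\tilde{E}$ is weakly homogeneous, with witness $h=\det(\omega(v_i,w_j))_{1 \le i,j \le n}$; here each $v_i$ is a vector and each $w_j$ is a $(d-1)$-tuple of vectors. This is not an identity, as $E$ has zero radical. An $h$-generic subspace $W$ surjects onto $E$, so its radical is $W \cap K$. Given an isomorphism between two such finite subspaces, extend the induced map on radicals to an automorphism of $K$. The two maps together define an automorphism of $\tilde{E}=W+K$. This proves the claim.

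We recover $E$ as the quotient of $\tilde{E}$ by its radical. On the other hand, as $k$ is infinite, the identities of $\tilde{E}$ depend only on $E \otimes \ol{k}$. So it suffices to find two non-isomorphic forms as above that become isomorphic over $\ol{k}$.

If $k$ is imperfect of characteristic $p$, take the forms $x_1 \cdots x_p$ and $ax_1 \cdots x_p$ on $E=k$, with $a \notin k^p$. Otherwise, $k$ has a separable extension $k'$ of finite degree $n>1$. Take $\operatorname{Tr}(xyz)$ on $k'$ and $\sum_i x_iy_iz_i$ on $k^n$. Only the second has a vector $v$ for which $\omega(v,-,-)$ has rank one.
\end{proof}

\begin{proposition} \label{prop:imperfect}
Suppose $k$ has characteristic $p$ and $[k:k^p]$ is uncountable. Then some countable tensor space does not embed into any Zariski equivalent countable weakly homogeneous space.
\end{proposition}

\begin{proof}
Let $V$ have basis $u_1,v_1,u_2,v_2,\ldots$, with the $(p+1)$-linear form $\omega=\sum_i u_i^* \otimes (v_i^*)^{\otimes p}$. Suppose $M \supset V$ is countable, Zariski equivalent to $V$, and weakly homogeneous with witness $h$. For large $n$, the span $W$ of $u_1,v_1,\ldots,u_{n-1},v_{n-1},u_n$ is $h$-generic. Scaling $u_n$ by $t \in k^{\times}$ is an automorphism of $W$, and so extends to $M$. Hence the set
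\[
T=\{ \omega(u_n,v,\ldots,v) : v \in M \}
\]
is stable under $k^{\times}$. It contains 0 and~1, so $T=k$. However, the form on $M$ is symmetric in its last $p$ arguments, since this is an identity of $V$. So $v \mapsto \omega(u_n,v,\ldots,v)$ is additive and Frobenius semi-linear, and $T$ has at most countable dimension over $k^p$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $k$ is finite or algebraically closed then existence follows from Proposition~\ref{prop:sat}, and uniqueness from Theorem~\ref{thm:E} and Proposition~\ref{prop:same-age}. For all other fields, uniqueness fails by Proposition~\ref{prop:nonunique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Combine Proposition~\ref{prop:sat}, Corollary~\ref{cor:max}, and Proposition~\ref{prop:imperfect}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Propositions~\ref{prop:sat} and~\ref{prop:present}, isomorphism classes of saturated spaces correspond to isomorphism classes of minimal parametrizations. Fix a minimal $\phi_0 \colon A \to \Sym(Q)$. The group $G=\Aut(\Sym(Q))$ acts on the finite dimensional space $\Hom(P,\Sym(Q))$; let $\Gamma$ be the stabilizer of $\phi_0$.

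By Lemma~\ref{lem:minimal}, every minimal parametrization can be taken to have target $\Sym(Q)$, and those with this target are exactly the $k$-points of the orbit $G/\Gamma$. The $G(k)$-orbits on these points correspond to the kernel of $H^1(k,\Gamma) \to H^1(k,G)$ \cite[I.5.4]{Ser}. Now $G$ is an extension of $\Aut(Q)$, a product of general linear groups, by a unipotent group. So $H^1(k,G)$ is trivial, which proves the first assertion.

Suppose $k$ is a Brauer field and $V \in \cZ$ is weakly homogeneous. Embed $V$ into a saturated space $M$. By Proposition~\ref{prop:present}, one parametrization $\phi$ presents both. By Lemma~\ref{lem:brauer}, the restrictions of either space to $E$ are exactly the image of the map $Q(E)^* \to X(E)$ induced by $\phi$. So $V$ and $M$ have the same age (Lemma~\ref{lem:inj}), and are isomorphic (Proposition~\ref{prop:same-age}).
\end{proof}

\begin{example}
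For quadratic spaces of finite rank $r$, a minimal parametrization is given by $\ell_1^2+\cdots+\ell_r^2$. Here $\Gamma=\mathbf{O}_r$, and Theorem~\ref{thm:C} reduces to the usual cohomological description of non-degenerate forms of dimension $r$. For infinite rank, $\Gamma$ is trivial and there is one saturated space. Over $\mathbf{R}$, the positive definite and negative definite countable spaces are two homogeneous members of this class. So the Brauer hypothesis in Theorem~\ref{thm:C} cannot be dropped.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $M$ be saturated, with finite generic subspace $W_0$. By Proposition~\ref{prop:plus} and saturation, there are finite subspaces $W_0 \subset W_1 \subset \cdots$ of $M$ with $W_{i+1} \cong W_i^+$ over $W_i$.

We claim that every $X$-space $W$ containing $W_0$ with codimension $n$ embeds into $W_n$ over $W_0$. This is clear for $n=0$. For $n>0$, choose a hyperplane $W' \supset W_0$ of $W$, and embed it into $W_{n-1}$ by induction. Amalgamating $W$ and $W_{n-1}$ over $W'$ gives a one-step extension of $W_{n-1}$, which embeds into $W_n$. This proves the claim.

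If $E \subset M$ has dimension $n$ then $W_0+E$ embeds into $W_n$. By Proposition~\ref{prop:sat}(a), this embedding extends to an automorphism of $M$, which moves $E$ into $W_n$.
\end{proof}

\end{document}
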